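\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Pran}{\mathrm{Pr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The Prandtl number of the Boltzmann operator]{The sharp bound on the Prandtl number of the Boltzmann collision operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Eucken ratio of a dilute monatomic gas equals $5/2$ for Maxwellian molecules, and it comes out slightly larger for the other classical molecular models. We prove that it is never smaller than $5/2$, whatever the cross section. Equivalently, the Prandtl number is at most $2/3$, and at most $(d-1)/d$ in dimension $d$. Equality characterizes the Maxwellian viscosity cross section, and every smaller positive value is attained. The bound also holds for the Landau operator, for the Sonine approximations of every order, and for the Laplace transforms of the Green--Kubo correlation functions. The proof diagonalizes the two relevant Dirichlet forms by means of the harmonic oscillator of the centre of mass.
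\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
The distribution $f(t,x,v)\ge0$ of a dilute gas of identical point particles in $\R^d$, $d\ge2$, evolves according to
$$\partial_tf+v\cdot\nabla_xf=\int_{\R^d}\int_{\Sp}B(|v-v_*|,\cos\theta)\,(f'f'_*-ff_*)\,d\sigma\,dv_*.$$
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,$$
and $\theta$ is the angle between $\sigma$ and $v-v_*$. The measurable function $B\ge0$ encodes the interaction. Hard spheres and inverse power laws lead to kernels $|v-v_*|^\gamma\beta(\theta)$, and the case $\gamma=0$ is that of Maxwellian molecules. When grazing collisions dominate, the collision integral is replaced by the Landau operator
$$\nabla_v\cdot\int_{\R^d}\Phi(|u|)\big(|u|^2I-u\otimes u\big)\big(f_*\nabla f-f(\nabla f)_*\big)dv_*,\qquad u=v-v_*,$$
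with $\Phi\ge0$. The Coulomb interaction corresponds to $d=3$ and $\Phi(r)=r^{-3}$.

We shall assume neither a product structure, nor an angular cutoff, nor any regularity. Our hypotheses bear only on the function
\begin{equation}\label{defb}
b(\rho)=\frac d{d-1}\int_{\Sp}B(\sqrt2\rho,\cos\theta)\sin^2\theta\,d\sigma,
\end{equation}
which is replaced by $b(\rho)=8d\,\Phi(\sqrt2\rho)$ for the Landau operator. Up to a constant, $b$ is the relative speed times the viscosity cross section. Throughout the paper we assume that, for some $K\geq 0$,
\begin{equation}\label{H1}
\int_{\R^d}b(|y|)\,|y|^4(1+|y|)^{-K}dy<+\infty .
\end{equation}
For the case of equality we also require that, for some $K\geq 0$,
\begin{equation}\label{H2}
\int_{\R^d}b(|y|)^{-1}|y|^4(1+|y|)^{-K}dy<+\infty .
\end{equation}
Both conditions hold when $b(\rho)$ is a positive multiple of $\rho^\gamma$ with $|\gamma|<d+4$. In dimension three, this covers hard spheres, all inverse power laws with or without cutoff, and the Landau--Coulomb operator.

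\subsection{The linearized operator and the transport coefficients}
Let $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of the real space $L^2(\mu\,dv)$. For functions with values in vectors or matrices, all quadratic expressions are summed over the components. Setting $f=\mu(1+h)$ and keeping the linear terms, one obtains a non-negative operator $L$ with Dirichlet form
\begin{equation}\label{EB}
\E(h)=\frac14\iiint B\,|h'+h'_*-h-h_*|^2\mu\mu_*\,d\sigma\,dv_*\,dv .
\end{equation}
In the Landau case,
\begin{equation}\label{EL}
\E(h)=\frac12\iint\Phi(|u|)\,\big|u\wedge\big(\nabla h-(\nabla h)_*\big)\big|^2\mu\mu_*\,dv_*\,dv .
\end{equation}
The stress and the heat flux are the moments associated with
$$A(v)=v\otimes v-\frac{|v|^2}dI,\qquad q(v)=\frac{|v|^2-d-2}2\,v .$$
The Chapman--Enskog method \cite{CC} gives the viscosity and the heat conductivity as
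$$\eta=\frac{(A,L^{-1}A)}{(d-1)(d+2)},\qquad\kappa=\frac{(q,L^{-1}q)}d .$$
The specific heats are $c_v=d/2$ and $c_p=(d+2)/2$. The Prandtl number and the Eucken ratio \cite{Eu} are
$$\Pran=\frac{c_p\,\eta}{\kappa},\qquad \frac{\kappa}{c_v\,\eta}=\frac{d+2}{d\,\Pran}.$$
They do not depend on the density, and a change of temperature amounts to a dilation of the kernel.

Let $d=3$. For Maxwellian molecules, $A$ and $q$ are eigenfunctions of $L$ \cite{WU}, and the Eucken ratio is exactly $5/2$. Chapman and Enskog found the same value for every law of interaction in the first approximation by Sonine polynomials. In the second approximation the ratio is at least $5/2$, as can be read from the tabulated brackets \cite{CC} or from Kihara's simplified formulas \cite{Ki}. For hard spheres, the numerical solution of the integral equations \cite{PA} multiplies the first approximations of $\eta$ and $\kappa$ by $1.016$ and $1.025$, so that $\Pran\approx0.661$. For recent computations of high order, see \cite{KGHA}.

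This evidence raises the question of whether the inequality $\kappa\ge\frac52c_v\eta$ holds for every interaction. To our knowledge, it has been neither proved nor disproved. The variational principle \cite{Ko} shows that the Sonine approximations are lower bounds for $\eta$ and for $\kappa$ separately, and complementary principles give upper bounds \cite{JSW}. Such estimates can decide the question numerically for a given kernel. They do not compare the two coefficients in general, because $L^{-1}A$ and $L^{-1}q$ are not explicit and belong to different representations of the rotation group.

We answer the question with an idea of Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX}. They used the Mehler formula to write the linearized Kac operator, and the radial Boltzmann operator for Maxwellian molecules, as functions of the harmonic oscillator. Behind their formulas is the fact that a collision rotates a pair of Gaussian variables. For a general kernel, $L$ does not commute with the harmonic oscillator in the variable $v$. However, after a rotation of the pair $(v,v_*)$ by the angle $\pi/4$, collisions commute with the oscillator of the centre of mass, for \emph{every} kernel. This remaining symmetry is enough to compare $\eta$ with $\kappa$.

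\section{Main results}

\subsection{Main results for the Prandtl number}
We first give a definition of the transport coefficients which does not require a spectral gap. For a non-zero polynomial $F$, with scalar, vector or matrix values, and for $z\ge0$, let
\begin{equation}\label{tau}
\tau_F(z)=\frac1{\|F\|^2}\sup_h\big\{2(F,h)-z\|h\|^2-\E(h)\big\}\in\,]0,+\infty],
\end{equation}
where $h$ runs over the polynomials with values in the same space as $F$. We put $\tau_F=\tau_F(0)$. By Lemma~\ref{dens}, one may equally take $h\in C_c^\infty$, and $\tau_F(z)=(F,(z+L)^{-1}F)/\|F\|^2$, the case $z=0$ being understood as a monotone limit. Since $\|A\|^2=(d-1)(d+2)$ and $\|q\|^2=d(d+2)/2$, we have
$$\eta=\tau_A,\qquad\kappa=\frac{d+2}2\,\tau_q,\qquad\Pran=\frac{\tau_A}{\tau_q}.$$
The Sonine approximations of order $M\ge1$ are obtained by restricting \eqref{tau} to $\deg h\le2M$ for $F=A$, and to $\deg h\le2M+1$ for $F=q$. From now on,
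$$p=\frac{d-1}d .$$

\begin{theorem}\label{th1}
For every Boltzmann or Landau operator satisfying \eqref{H1}, we have $\tau_A\le p\,\tau_q$, that is,
$$\kappa\ge\frac{d(d+2)}{2(d-1)}\,\eta .$$
The same inequality holds between the Sonine approximations of any order $M\geq1$.
\end{theorem}

\noindent
In dimension three, the Prandtl number is thus at most $2/3$ and the Eucken ratio is at least $5/2$, at every temperature. The next result identifies the extremal interactions.

\begin{theorem}\label{th2}
Assume \eqref{H1} and \eqref{H2}. Then $\eta$ and $\kappa$ are finite, and $\Pran=p$ if and only if the function $b$ is constant almost everywhere.
\end{theorem}

\noindent
Equality at one temperature therefore forces the viscosity cross section to be that of Maxwellian molecules at almost all energies. There is no universal constraint on the Prandtl number other than Theorem~\ref{th1}:

\begin{theorem}\label{th3}
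Every number in $]0,p]$ is the Prandtl number of a Boltzmann operator whose kernel is smooth, independent of $\theta$, and bounded above and below by positive constants.
\end{theorem}

\noindent
These results have a consequence for kinetic modelling. The ellipsoidal BGK model \cite{Ho,ALPP} relaxes $f$ towards a Gaussian with covariance $(1-\nu)TI+\nu\Theta$, where $\Theta$ is the covariance of $f$ and $T=\frac1d\operatorname{tr}\Theta$. Its Prandtl number is $1/(1-\nu)$. The covariance is non-negative for all $f$ exactly when $-\frac1{d-1}\le\nu\le1$, which forces $\Pran\ge p$. Hence, under \eqref{H1} and \eqref{H2}, this model can reproduce the exact Prandtl number of the Boltzmann equation only when $b$ is constant.

\subsection{Main results for the relaxation times}
Theorem~\ref{th1} is part of a chain of inequalities, valid for all $z\geq0$. The chain also involves the scalar polynomial
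$$Z(v)=\tfrac18\big(|v|^4-2(d+2)|v|^2+d(d+2)\big).$$

\begin{theorem}\label{th4}
Under the assumption \eqref{H1}, we have for all $z\ge0$
$$\tau_A(z)\le p\,\tau_q(pz),\qquad\tau_q(z)\le\tau_Z(z).$$
\end{theorem}

\noindent
In terms of the correlation functions $C_F(t)=(F,e^{-tL}F)/\|F\|^2$, the first inequality reads
$$\int_0^{+\infty}e^{-zt}C_A(t)\,dt\le\int_0^{+\infty}e^{-zt}C_q(t/p)\,dt .$$
The second one shows that the radially symmetric operator alone controls both transport coefficients. Indeed, if $L$ has a spectral gap $\lambda>0$ on radial functions, then $\tau_Z\le1/\lambda$, so that $\kappa\le c_p/\lambda$ and $\eta\le p/\lambda$.

The two ends of the chain can be estimated explicitly. We denote by $\av{\cdot}$ the mean value for the probability measure
$$d\varpi(y)=\frac{|y|^4\mu(y)}{d(d+2)}\,dy,$$
and we identify $b$ with the function $y\mapsto b(|y|)$.

\begin{theorem}\label{th5}
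Under the assumption \eqref{H1},
\begin{equation}\label{chain}
\frac2{\av b}\le\tau_A\le p\,\tau_q\le p\,\tau_Z\le2\av{b^{-1}} .
\end{equation}
In particular, if $\av{b^{-1}}<+\infty$, then $p\big/\big(\av b\av{b^{-1}}\big)\le\Pran\le p$.
\end{theorem}

\noindent
The first inequality in \eqref{chain} is the classical first Sonine approximation. For power laws the mean values are Gamma integrals, and Theorems~\ref{th2} and~\ref{th5} give the following bounds.

\begin{corollary}
If $b(\rho)$ is a positive multiple of $\rho^\gamma$ with $0<|\gamma|<d+4$, then
$$\frac{d-1}d\,\frac{\Gamma(2+\frac d2)^2}{\Gamma(2+\frac{d+\gamma}2)\Gamma(2+\frac{d-\gamma}2)}\le\Pran<\frac{d-1}d .$$
For hard spheres in dimension three, $25\pi/128\le\Pran<2/3$.
\end{corollary}

\noindent
Several tools used below are classical. The expansion in oscillator functions of the centre of mass and of the relative velocity is the Talmi transformation, which Kumar \cite{Ku} brought into kinetic theory to compute matrix elements. The consequences of Galilean invariance for the spectrum of Maxwellian molecules are studied in \cite{Bo}. Lifting the collision operator to functions of two velocities is central to \cite{TV,GS}. The reduction to isotropic trial functions is in \cite{CC,DG}, and the last inequality in \eqref{chain} is a complementary variational bound in the spirit of \cite{JSW}. The new ingredient is to derive the trial functions for $\eta$ and for $\kappa$ from a single radial potential. The two Dirichlet forms then become sums of the same non-negative terms, with explicit weights (Lemma~\ref{key}).

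Section~\ref{proofs} begins with the Mehler formula and with this diagonalization. It then treats in turn the inequalities, the case of equality and the examples. Section~\ref{app} contains the elementary facts on Dirichlet forms and on Hermite polynomials that are used along the way.

\section{Proof of the results}\label{proofs}

\subsection{The Mehler formula}
Let
$$N=-\Delta+v\cdot\nabla=\mu^{-1/2}\Big(-\Delta+\frac{|v|^2}4-\frac d2\Big)\mu^{1/2}$$
be the conjugated harmonic oscillator. We denote by $\PP_n$ the orthogonal projection onto $\ker(N-n)$, and we say that the elements of this space have \emph{level} $n$. The Mehler formula states that, for any polynomial $h$,
\begin{equation}\label{mehler}
\int_{\R^d}h(y\cos\alpha+x\sin\alpha)\,\mu(x)\,dx=\sum_{n\ge0}(\cos\alpha)^n\,\PP_nh(y).
\end{equation}
It can be checked on the generating function $e^{\xi\cdot v-|\xi|^2/2}$ of the Hermite polynomials. We use it with $\alpha=\pi/4$. Set
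$$x=\frac{v+v_*}{\sqrt2},\qquad y=\frac{v-v_*}{\sqrt2},\qquad h^\sharp(x,y)=h\Big(\frac{x+y}{\sqrt2}\Big)+h\Big(\frac{x-y}{\sqrt2}\Big).$$
From here on, $x$ denotes this velocity variable. We have $\mu\mu_*=\mu(x)\mu(y)$, and a collision maps $(x,y)$ to $(x,|y|\sigma)$. We keep the notations $(\cdot,\cdot)$ and $\|\cdot\|$ in $L^2(\mu\otimes\mu)$. The function $h^\sharp$ is even in $y$, and
\begin{equation}\label{inter}
(\partial_jh)^\sharp=\sqrt2\,\partial_{x_j}h^\sharp,\qquad(Nh)^\sharp=(N_x+N_y)h^\sharp .
\end{equation}
The second identity holds because the change of variables is orthogonal. It shows that $h\mapsto h^\sharp$ preserves levels, where the level of a function of $(x,y)$ refers to $N_x+N_y$. Let $\PP^x_n$ denote the projection $\PP_n$ acting in the variable $x$. For an even polynomial $h$, formula \eqref{mehler} gives
\begin{equation}\label{M}
\PP_0^xh^\sharp(y)=2\sum_{n\ge0}2^{-n/2}\,\PP_nh(y).
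\end{equation}

Let $\Pi_l$ be the projection onto the spherical harmonics of degree $l$ in the variable $y/|y|$. It maps polynomials to polynomials and commutes with $N_x$, $N_y$ and $\partial_{x_j}$. According to Section~\ref{forms}, for both collision operators,
\begin{equation}\label{form}
\E(h)=\bb(h^\sharp),\qquad\bb(G)=\frac12\sum_{l=2,4,\dots}\iint b_l(|y|)\,|\Pi_lG|^2\mu(x)\mu(y)\,dx\,dy,
\end{equation}
where $b_2=b$ and $0\le b_l\le C_l\,b$. The weights $b_l$ do not depend on $x$. If $G$ is a polynomial, the sum has finitely many terms, and each term is finite by \eqref{H1}, since $\Pi_lG$ vanishes to order $l$ at $y=0$. If $T$ is a polynomial with $\Pi_2T=T$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(G,T)^2\le2\,\bb(G)\iint\frac{|T|^2}{b(|y|)}\,\mu(x)\mu(y)\,dx\,dy,
\end{equation}
whenever the last integral is finite.

\subsection{Study of the Dirichlet form in the centre of mass}
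Let $\D=\nabla^2-\frac1dI\Delta$ be the traceless Hessian. Let $\Lambda=-\sum_{i<j}\Omega_{ij}^2$, with $\Omega_{ij}=v_i\partial_j-v_j\partial_i$, be the non-negative Laplacian of the sphere. We prove in Section~\ref{osc} that if $F$ has level $n$ and $\Lambda F=l(l+d-2)F$, then $F=0$ unless $l\le n$, and
\begin{equation}\label{norms}
\|\nabla F\|^2=n\|F\|^2,\qquad\|\D F\|^2=w_{n,l}\|F\|^2,
\end{equation}
where
$$w_{n,l}=p\,n(n-2)+\frac{l(l+d-2)}d .$$

\begin{lemma}\label{key}
Let $\psi$ be a radial polynomial, and let $e_{n,l}=\bb(\PP_n^x\Pi_l\psi^\sharp)\ge0$. Then $e_{n,l}=0$ unless $n$ and $l$ are even and $2\le l\le n$. Moreover,
\begin{equation}\label{diag}
\E(\psi)=\sum_{n,l}e_{n,l},\quad\E(\nabla\psi)=2\sum_{n,l}n\,e_{n,l},\quad\E(\D\psi)=4\sum_{n,l}w_{n,l}\,e_{n,l}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $G=\psi^\sharp$ is even in $y$ and satisfies $G(Ox,Oy)=G(x,y)$ for every orthogonal matrix $O$. Taking $O=-I$ shows that it is also even in $x$. Thus $G_{n,l}=\PP_n^x\Pi_lG$ vanishes unless $n$ and $l$ are even. The components with $l=0$ do not contribute to \eqref{form}.

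Each $G_{n,l}$ is again invariant under simultaneous rotations, so that $\Omega^x_{ij}G_{n,l}=-\Omega^y_{ij}G_{n,l}$. As $\Omega^x_{ij}$ and $\Omega^y_{ij}$ commute, it follows that
$$\Lambda_xG_{n,l}=\Lambda_yG_{n,l}=l(l+d-2)G_{n,l}.$$
Hence $G_{n,l}=0$ when $l>n$, and \eqref{norms} applies to $G_{n,l}(\cdot,y)$ for each fixed $y$. We multiply \eqref{norms} by $\frac12b_l(|y|)\mu(y)$ and integrate in $y$. For even $l\ge2$ this gives
$$\bb(\nabla_xG_{n,l})=n\,e_{n,l},\qquad\bb(\D_xG_{n,l})=w_{n,l}\,e_{n,l}.$$
The functions $G_{n,l}$, $\nabla_xG_{n,l}$ and $\D_xG_{n,l}$ lie in the range of $\Pi_l$, and their levels in $x$ are $n$, $n-1$ and $n-2$. Each of these three families is therefore orthogonal for $\bb$. Finally, \eqref{inter} gives $(\nabla\psi)^\sharp=\sqrt2\,\nabla_xG$ and $(\D\psi)^\sharp=2\,\D_xG$, and \eqref{diag} follows.
\end{proof}

\begin{lemma}\label{comp}
Let $\psi$ be a radial polynomial, $r=(1-\PP_0^x)(\D\psi)^\sharp$ and $\vartheta=\frac{2d}{5d-4}<1$. Then
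\begin{equation}\label{compE}
\E(\psi)\le\frac14\,\E(\nabla\psi),\qquad\E(\nabla\psi)+\frac{1-\vartheta}2\,\bb(r)\le\frac12\,\E(\D\psi).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $n\ge2$ in \eqref{diag}. For the second one, the only term with $n=2$ has $l=2$, and $w_{2,2}=2$. For $n\ge4$ and $l\ge2$,
$$\frac{w_{n,l}}n\ge p(n-2)+\frac2n\ge2p+\frac12=\frac1\vartheta,$$
since the middle expression increases with $n$. The terms with $n\ge4$ are exactly those which make up $r$, so that $\bb(r)=4\sum_{n\ge4}\sum_lw_{n,l}e_{n,l}$. Therefore
$$\frac12\E(\D\psi)-\E(\nabla\psi)=2\sum_{n\ge4}\sum_l(w_{n,l}-n)\,e_{n,l}\ge\frac{1-\vartheta}2\,\bb(r).\qedhere$$
\end{proof}

\noindent
The proof depends on the absence of the components $l=0$ and $l=1$. This is where we use that the collisions are elastic and the particles identical, and we make no claim for polyatomic gases or for mixtures.

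\subsection{Study of the relaxation times}
The radial polynomials of level $2j$ form a line, spanned by a polynomial $Z_j$ of degree $2j$. We choose $Z_2=Z$. Direct computation and \eqref{norms} give
\begin{equation}\label{ZqA}
\nabla Z=q,\qquad\D Z=A,\qquad\|q\|^2=4\|Z\|^2,\qquad\|A\|^2=2p\,\|q\|^2 .
\end{equation}
Let $\mathcal R$ be the affine space of finite sums $Z+\sum_{j\ge3}c_jZ_j$. The three relaxation times are given by minimization problems over this one space.

\begin{lemma}\label{var}
Let $(F,S)$ be one of the pairs $(Z,\mathrm{Id})$, $(q,\nabla)$, $(A,\D)$. For all $z\ge0$,
\begin{equation}\label{inf}
\frac{\|F\|^2}{\tau_F(z)}=\inf_{\psi\in\mathcal R}\big\{z\|S\psi\|^2+\E(S\psi)\big\}.
\end{equation}
The Sonine approximations of order $M$ of $\tau_A$ and $\tau_q$ are obtained by adding the constraint $\deg\psi\le2M+2$.
\end{lemma}

\begin{proof}
The functional in \eqref{tau} is concave. It is invariant under the action of the orthogonal group which replaces $h(v)$ by $h(Ov)$, $O^Th(Ov)$ or $O^Th(Ov)O$, according to the case. Averaging $h$ over the group does not decrease the functional and does not increase the degree. When $F=A$, the same is true if we replace $h$ by its symmetric traceless part. By Section~\ref{iso}, we may thus assume that $h=S\psi$ with $\psi=\sum_jc_jZ_j$.

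The polynomials $SZ_j$ have distinct levels, so they are orthogonal and $(F,h)=c_2\|F\|^2$. The components of $SZ_0$ and $SZ_1$ are combinations of $1$, $v_i$ and $|v|^2$, on which $\E$ vanishes. Deleting these two terms leaves $(F,h)$ and $\E(h)$ unchanged and does not increase $\|h\|$. If $c_2=0$, the functional is non-positive. Otherwise $h=c_2S\tilde\psi$ with $\tilde\psi\in\mathcal R$, and maximizing over $c_2$ gives \eqref{inf}. The statement on degrees follows from $\deg\nabla Z_j=2j-1$ and $\deg\D Z_j=2j-2$ for $j\ge2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th4}]
A polynomial $\psi\in\mathcal R$ is radial and has only components of level $n\ge4$. For these, $w_{n,0}=p\,n(n-2)\ge2pn$, so that \eqref{norms} yields
$$\|\psi\|^2\le\frac14\|\nabla\psi\|^2,\qquad p\,\|\nabla\psi\|^2\le\frac12\|\D\psi\|^2 .$$
Together with Lemma~\ref{comp}, this gives
\begin{align*}
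z\|\psi\|^2+\E(\psi)&\le\tfrac14\big(z\|\nabla\psi\|^2+\E(\nabla\psi)\big),\\
pz\|\nabla\psi\|^2+\E(\nabla\psi)&\le\tfrac12\big(z\|\D\psi\|^2+\E(\D\psi)\big).
\end{align*}
Taking the infimum over $\mathcal R$ and using \eqref{ZqA}, we get $1/\tau_Z(z)\le1/\tau_q(z)$ and $1/\tau_q(pz)\le p/\tau_A(z)$. This is Theorem~\ref{th4}. For Theorem~\ref{th1}, take $z=0$, and restrict the infimum to $\deg\psi\le2M+2$ in the case of the Sonine approximations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
Only the two outer inequalities of \eqref{chain} remain to be proved. We have $A^\sharp=A(x)+A(y)$ and $|A(y)|^2\mu(y)dy=\|A\|^2d\varpi(y)$. Hence $\E(A)=\frac12\av b\|A\|^2$, and the choice $\psi=Z$ in \eqref{inf} gives $\tau_A\ge2/\av b$.

Next, $|v|^4+|v_*|^4=\frac12(|x|^2+|y|^2)^2+2(x\cdot y)^2$, so that
$$T:=\Pi_2Z^\sharp=\tfrac14\,x\cdot A(y)x,\qquad\int|T|^2\mu(x)\,dx=\tfrac18|A(y)|^2 .$$
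As $T$ has level $4$, we have $(\psi^\sharp,T)=(Z^\sharp,T)=\|T\|^2$ for every $\psi\in\mathcal R$. If $\av{b^{-1}}$ is finite, \eqref{CS} gives
$$\E(\psi)\ge\frac{\|T\|^2}{2\av{b^{-1}}}=\frac{\|A\|^2}{16\av{b^{-1}}}=\frac{p\,\|Z\|^2}{2\av{b^{-1}}}.$$
By Lemma~\ref{var}, this means that $p\,\tau_Z\le2\av{b^{-1}}$.
\end{proof}

\subsection{Study of the case of equality}
We now assume \eqref{H1} and \eqref{H2}. Then all the terms in \eqref{chain} are finite, and they are equal if $b$ is constant. The converse in Theorem~\ref{th2} follows from the next two lemmas.

\begin{lemma}\label{eq1}
If $\Pran=p$, then $Z$ minimizes $\E(\D\psi)$ over $\psi\in\mathcal R$.
\end{lemma}

\begin{proof}
Let $\psi^k=Z+\sum_{j\ge3}c_j^kZ_j$ be a minimizing sequence, and set
$$h^k=\D\psi^k,\qquad r^k=(1-\PP_0^x)(h^k)^\sharp .$$
By Lemma~\ref{var} and \eqref{ZqA}, the hypothesis means that
$$\inf_{\psi\in\mathcal R}\E(\nabla\psi)=\frac12\inf_{\psi\in\mathcal R}\E(\D\psi).$$
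Hence \eqref{compE} implies $\bb(r^k)\to0$.

We first show that $c_j^k\to0$ for each $j\ge3$. Consider
$$T_j=\Pi_2(1-\PP_0^x)(\D Z_j)^\sharp .$$
This polynomial has level $2j-2$, so that $(r^k,T_j)=c_j^k\|T_j\|^2$. It vanishes to second order at $y=0$. By \eqref{CS} and \eqref{H2}, we get $(r^k,T_j)\to0$, and it suffices to check that $T_j\ne0$.

Suppose that $T_j=0$, and let $h$ be any entry of the matrix $\D Z_j$. Then $\Pi_2h^\sharp$ does not depend on $x$. Its homogeneous part of degree two in $y$ is $\frac12\,y\cdot(\D h)(x/\sqrt2)\,y$, so $\D h$ is constant. Each first derivative $u$ of $h$ therefore satisfies $\nabla^2u=\phi I$ for some polynomial $\phi$. For $i\ne m$ we have $\partial_m\phi=\partial_i(\partial_i\partial_mu)=0$. Thus $\phi$ is constant and $\deg h\le3$. This contradicts $\deg\D Z_j=2j-2\ge4$.

We next identify the limit of $h^k$. By \eqref{M} and Section~\ref{iso},
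\begin{equation}\label{mk}
\PP_0^x(h^k)^\sharp=A(y)+\sum_{j\ge3}2^{2-j}c_j^k\,\D Z_j(y)=m_k(y)A(y),
\end{equation}
where $m_k$ is a radial polynomial. The parallelogram identity shows that the minimizing sequence $(h^k)$ is a Cauchy sequence for $\E$. Since
$$\E(h^k-h^{k'})\ge\tfrac12\|A\|^2\av{b\,(m_k-m_{k'})^2},$$
the sequence $(m_k)$ has a radial limit $m$ in $L^2(b\,d\varpi)$. By \eqref{H2} and the Cauchy--Schwarz inequality, the convergence also holds in $L^1(e^{|y|^2/8}d\varpi)$.

Let $\phi$ be a radial polynomial. Only finitely many of the $\D Z_j$ have a non-zero scalar product with $\phi A$. Since $c_j^k\to0$, formula \eqref{mk} gives $\av{(m_k-1)\phi}\to0$. Thus $\av{(m-1)\phi}=0$ for all such $\phi$, and $m=1$ almost everywhere by Section~\ref{mom}. We conclude that
$$\E(h^k)=\tfrac12\|A\|^2\av{b\,m_k^2}+\bb(r^k)\longrightarrow\tfrac12\|A\|^2\av b=\E(\D Z).\qedhere$$
\end{proof}

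\begin{lemma}\label{eq2}
If $Z$ minimizes $\E(\D\psi)$ over $\psi\in\mathcal R$, then $b$ is constant almost everywhere.
\end{lemma}

\begin{proof}
Denote by $\E(\cdot,\cdot)$ the polarized form. For $j\ge3$, the Euler--Lagrange equation and \eqref{M} give
$$0=\E(A,\D Z_j)=\tfrac12\big(b\,A(y),(\D Z_j)^\sharp\big)=2^{1-j}\int b\,(A:\D Z_j)\,\mu\,dy .$$
Since also $(A,\D Z_j)=0$, we obtain $\int(b-\av b)(A:\D Z_j)\,\mu\,dy=0$ for $j\ge3$. This holds for $j=2$ as well, by the definition of $\av b$. The $\D Z_j$ span the space of products $\phi A$ with $\phi$ a radial polynomial. Hence $\av{(b-\av b)\phi}=0$ for all such $\phi$. By \eqref{H1} and Section~\ref{mom}, $b=\av b$ almost everywhere.
\end{proof}

\subsection{Cross sections with a small Prandtl number}
If the kernel $B$ does not depend on $\theta$, then $b_l=b=|\Sp|B$ for all even $l\ge2$. We show that the Prandtl number is small when collisions occur mainly at small relative speeds. In the next lemma, $c$ and $C$ are positive constants depending only on $d$.

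\begin{lemma}\label{small}
For $R$ large enough, there exists $\varepsilon>0$ such that the kernel independent of $\theta$ with $b(\rho)=e^{-R^2\rho^2}+\varepsilon$ satisfies
$$\tau_A\le CR^{2d+4},\qquad\tau_q\ge cR^{2d+6}.$$
\end{lemma}

\begin{proof}
Let $R\ge1$ and $\delta=1/(4R^2)$, and denote by $\mu_t$ the centred Gaussian density with covariance $tI$. Take independent random vectors $X$ and $Y$ with densities $\mu_{2-\delta}$ and $\mu_\delta$. Then $V=(X+Y)/\sqrt2$ has density $\mu$. The vector $Y-\delta V/\sqrt2$ is centred, isotropic and independent of $V$. Hence the conditional expectation of $A(Y)$ given $V$ is $\frac12\delta^2A(V)$. Using also the symmetry $Y\mapsto-Y$, we get for every matrix-valued polynomial $h$
$$\delta^2(h,A)=\iint\big(h^\sharp(x,y):A(y)\big)\,\mu_{2-\delta}(x)\mu_\delta(y)\,dx\,dy .$$
Only $\Pi_2h^\sharp$ contributes to this integral. Since $b(\rho)\ge e^{-R^2\rho^2}$, the Cauchy--Schwarz inequality gives
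$$\delta^4(h,A)^2\le2\,\E(h)\int\frac{\mu_{2-\delta}^2}{\mu}\,dx\int|A(y)|^2e^{R^2|y|^2}\frac{\mu_\delta^2}{\mu}\,dy .$$
The first integral equals $(\delta(2-\delta))^{-d/2}\le\delta^{-d/2}$. The second one is at most
$$C\delta^{-d}\int|y|^4e^{-2R^2|y|^2}dy\le C\delta^{2-d/2}.$$
Thus $(h,A)^2\le C\delta^{-d-2}\E(h)$, which proves the bound on $\tau_A$ for every $\varepsilon\geq0$.

For the bound on $\tau_q$, fix a non-zero function $\chi\ge0$ in $C_c^\infty(]1,2[)$, and set
$$g(v)=\chi(|v|/R)\,e^{|v|^2/2}\,v .$$
This is an admissible trial function by Lemma~\ref{dens}. For large $R$,
$$(g,q)\ge cR^{d+4},\qquad|\nabla^2g(w)|\le CR^3e^{|w|^2/2}\,\mathbf 1_{\{|w|\le2R\}} .$$
If $w=(x+ty)/\sqrt2$ with $|t|\le1$ and $|w|\le2R$, then $|x|\le3R+|y|$ and $|w|^2\le\frac12|x|^2+3R|y|$. Taylor's formula therefore yields
$$|g^\sharp(x,y)-g^\sharp(x,0)|^2\mu(x)\le CR^6|y|^4e^{3R|y|}\,\mathbf 1_{\{|x|\le3R+|y|\}} .$$
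Subtracting $g^\sharp(x,0)$ does not change \eqref{form}. For $\varepsilon=0$, we obtain
$$\E(g)\le CR^6\int|y|^4(3R+|y|)^de^{3R|y|-R^2|y|^2}dy\le CR^2 .$$
For fixed $R$, the quantity $\E(g)$ is affine in $\varepsilon$. The last bound thus persists, with twice the constant, for small $\varepsilon>0$. It remains to use $\tau_q\ge(g,q)^2/(\|q\|^2\E(g))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $P\in\,]0,p]$. Lemma~\ref{small} provides a function $b$ for which $\Pran\le CR^{-2}<P$. Consider the kernels independent of $\theta$ associated with $b^{(t)}=(1-t)b+t$, for $0\le t\le1$. They are smooth and bounded above and below by positive constants, uniformly in $t$. Hence $b^{(t')}/b^{(t)}\to1$ uniformly as $t'\to t$. By \eqref{inf}, the times $\tau_A$ and $\tau_q$ are continuous in $t$, and by \eqref{chain} they are finite. Since $\Pran=p$ at $t=1$, the value $P$ is attained.
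\end{proof}

\section{Appendix}\label{app}

\subsection{The Boltzmann and Landau Dirichlet forms}\label{forms}
In the variables $(x,y)$, the form \eqref{EB} is
$$\frac14\iiint B(\sqrt2|y|,\cos\theta)\,\big|h^\sharp(x,|y|\sigma)-h^\sharp(x,y)\big|^2\mu(x)\mu(y)\,d\sigma\,dx\,dy .$$
Let $P_l$ be the zonal polynomial of degree $l$ on $\Sp$, normalized by $P_l(1)=1$. We apply the Funk--Hecke formula to $\min(B,k)$ and let $k\to+\infty$ by monotone convergence. This gives \eqref{form} with
$$b_l(\rho)=\int_{\Sp}B(\sqrt2\rho,\cos\theta)\big(1-P_l(\cos\theta)\big)d\sigma .$$
The degree $l=0$ drops out because $P_0=1$, and the odd degrees do not occur because $h^\sharp$ is even in $y$. We have $1-P_2(t)=\frac d{d-1}(1-t^2)$, so that $b_2=b$. For even $l$, the polynomial $1-P_l$ is non-negative on $[-1,1]$ and divisible by $1-t^2$, whence $0\le b_l\le C_l\,b$.

In the same variables, the form \eqref{EL} is
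$$2\iint\Phi(\sqrt2|y|)\,|y\wedge\nabla_yh^\sharp|^2\mu(x)\mu(y)\,dx\,dy .$$
This is \eqref{form} with $b_l(\rho)=4l(l+d-2)\Phi(\sqrt2\rho)$.

\begin{lemma}\label{dens}
Assume \eqref{H1}. The form $\E$ is closable in $L^2(\mu\,dv)$, and it has the same closure on polynomials and on $C_c^\infty(\R^d)$. If $L$ is the self-adjoint operator associated with this closure, then $\|F\|^2\tau_F(z)=(F,(z+L)^{-1}F)$ for $z>0$, and $\tau_F(z)$ increases to $\tau_F$ as $z$ decreases to $0$.
\end{lemma}

\begin{proof}
On its maximal domain, $\bb$ is a closed form, being a direct sum of forms of multiplication operators. The map $h\mapsto h^\sharp$ is bounded, so $\E$ is closable. Let
$$|h|_*=\max_{|\alpha|\le2}\sup_ve^{-|v|^2/16}|\partial^\alpha h(v)| .$$
Since $\nabla_yh^\sharp$ vanishes at $y=0$, we have
$$|y|\,|\nabla_yh^\sharp|\le C|h|_*\,|y|^2e^{(|x|^2+|y|^2)/16}.$$
As $h^\sharp$ is even in $y$, the difference $|h^\sharp(x,|y|\sigma)-h^\sharp(x,y)|$ is at most $\min(\theta,\pi-\theta)\le\frac\pi2\sin\theta$ times the right-hand side. With \eqref{H1}, this gives $\|h\|^2+\E(h)\le C|h|_*^2$ for both operators.

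Now $|h|_*$ is a continuous seminorm of $e^{-|v|^2/16}h$ in the Schwartz space. Both $C_c^\infty$ and the products of $e^{-|v|^2/16}$ by polynomials are dense in that space. The two closures therefore coincide. The formula for $z>0$ is the variational characterization of the resolvent, and the limit follows by exchanging two suprema.
\end{proof}

\subsection{Miscellanea}

\subsubsection{Creation and annihilation operators}\label{osc}
The adjoint of $a_j=\partial_j$ in $L^2(\mu\,dv)$ is $a_j^*=v_j-\partial_j$. We have
$$[a_i,a_j^*]=\delta_{ij},\qquad N=\sum_ja_j^*a_j,\qquad\Omega_{ij}=a_i^*a_j-a_j^*a_i .$$
If $F$ has level $n$, then $\partial_jF$ has level $n-1$. It follows that $\|\nabla F\|^2=n\|F\|^2$ and $\|\nabla^2F\|^2=n(n-1)\|F\|^2$. With $\Delta=\sum_ja_j^2$, the commutation relations give
$$\Lambda=\sum_{i,j}\big(a_i^*a_ja_j^*a_i-a_i^*a_ja_i^*a_j\big)=N(N+d-2)-\Delta^*\Delta .$$
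If moreover $\Lambda F=l(l+d-2)F$, we get
$$\|\Delta F\|^2=\big(n(n+d-2)-l(l+d-2)\big)\|F\|^2 .$$
This forces $F=0$ when $l>n$. Since $|\D F|^2=|\nabla^2F|^2-\frac1d(\Delta F)^2$, it also proves \eqref{norms}.

\subsubsection{Isotropic polynomials}\label{iso}
Let $h$ be a polynomial with values in scalars, vectors or symmetric traceless matrices, and assume that it is equivariant under the full orthogonal group. The value $h(\rho e_1)$ is fixed by the stabilizer of $e_1$. It is thus a multiple of $1$, $e_1$ or $A(e_1)$. The coefficient is a polynomial in $\rho$, which is even in the first case, odd in the second, and even and zero at the origin in the third. Hence $h$ equals $\phi(|v|^2/2)$ times $1$, $v$ or $A(v)$, for some polynomial $\phi$. For $\psi(v)=\Psi(|v|^2/2)$, we have
$$\nabla\psi=\Psi'(|v|^2/2)\,v,\qquad\D\psi=\Psi''(|v|^2/2)\,A(v).$$
The equivariant polynomials are therefore exactly the $\psi$, $\nabla\psi$ and $\D\psi$, where $\psi$ is a radial polynomial.

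\subsubsection{A moment problem}\label{mom}
Let $u\in L^1(e^{|y|^2/8}d\varpi)$ be radial, and suppose that $\av{u\phi}=0$ for all radial polynomials $\phi$. Averaging over rotations shows that the same holds for all polynomials. The Fourier transform of the measure $u\,d\varpi$ is then an entire function whose derivatives all vanish at the origin. Hence $u=0$ almost everywhere.

\end{document}
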